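\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{typearea}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\IC}{\mathbf{C}}
\newcommand{\IH}{\mathbf{H}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\IQbar}{\overline{\mathbf{Q}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Singular Units and Chebyshev's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Habegger's theorem that only finitely many singular moduli are algebraic units. Beyond the classical description of their conjugates, it needs only Chebyshev's upper bound for primes and the divisor bound. Combined with a transcendence measure of Masser, the argument also yields Habegger's analogue of Siegel's Theorem.
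\end{abstract}
\maketitle

\section{Introduction}

Let $j$ be Klein's modular function on the upper half-plane $\IH$. Its values at imaginary quadratic points are called singular moduli, and they are algebraic integers. In 2011 Masser asked whether only finitely many of them are units. Habegger \cite{Habegger} showed that this is so.

\begin{theorem}
\label{thm:units}
The set of singular moduli that are algebraic units is finite.
\end{theorem}

Habegger plays two estimates for the height of a hypothetical unit against each other. The upper bound comes from the equidistribution theorems of Duke and Clozel--Ullmo. The lower bound comes from work of Colmez \cite{Colmez} and Nakkajima--Taguchi \cite{NT} on the Faltings height. Bilu, Habegger, and K\"uhne \cite{BHK} replaced equidistribution by a counting argument and showed, with computer assistance, that there are no such units at all. Their proof still rests on the same deep lower bound. Li \cite{Li} reached their conclusion in another way, from the formulas of Gross--Zagier and Gross--Kohnen--Zagier and their generalizations.

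The proof in this note uses no equidistribution, Faltings heights, $L$-functions, or Gross--Zagier formulas, and it does not distinguish between fundamental and other discriminants. From analytic number theory we take only
\begin{equation}
\label{eq:tools}
\sum_{p\le y}\log p\ll y
\qquad\text{and}\qquad
d(n)\ll_\epsilon n^\epsilon,
\end{equation}
where $p$ runs over primes and $d(n)$ is the number of divisors of $n$; see Theorems 414 and 315 of \cite{HW}. We find that the norm of a singular modulus of discriminant $\Delta$ has absolute value at least $\exp((\pi-o(1))\sqrt{|\Delta|})$. The argument is effective, but we do not compute the constants or exclude small discriminants.

Habegger also proved a more general statement in the spirit of Siegel's Theorem on integral points. Let $\Gamma\subset{\rm SL}_2(\IZ)$ be a congruence subgroup, let $Y_\Gamma$ be its modular curve over $\IQbar\subset\IC$, and let $X_\Gamma$ be the smooth compactification. The function $j$ induces a rational function $\phi$ on $X_\Gamma$ whose poles are the cusps. A point $P\in Y_\Gamma(\IQbar)$ is special if $\phi(P)$ is a singular modulus. Given a finite set $C\subset X_\Gamma(\IQbar)$, one calls $M\subset X_\Gamma(\IQbar)\ssm C$ quasi-algebraic-integral with respect to $C$ if every function in $\IQbar[X_\Gamma\ssm C]$, once multiplied by a suitable non-zero algebraic constant, maps $M$ into the algebraic integers.

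\begin{theorem}
\label{thm:siegel}
Suppose that some point of the finite set $C\subset X_\Gamma(\IQbar)$ is not a cusp. If a set $M$ of special points is quasi-algebraic-integral with respect to $C$, then $M$ is finite.
\end{theorem}

For this theorem we need one further input, a transcendence measure of Masser from 1975. It takes the place of the sharper bound of David and Hirata-Kohno \cite{DHK} required in \cite{Habegger}.

Several ideas below are borrowed. Weighing the large conjugates against the small ones is Habegger's strategy, and the auxiliary function in Section \ref{sec:siegel} is a variant of his. Counting the small conjugates by elementary means, and comparing their contribution with that of the largest conjugate, is due to Bilu, Habegger, and K\"uhne. Our count is shorter than theirs because we fix the middle coefficient of a quadratic form instead of the first. Schmid \cite{Schmid} extended their method to differences $J-\alpha$ with $J$ a singular modulus and $\alpha$ fixed, and a weak transcendence measure already suffices in his work.

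The main simplification is the proof of Lemma \ref{lem:chebyshev}. The inequality itself is not new: it amounts to the height lower bound mentioned above. For fundamental discriminants T\'afula \cite{Tafula}, building on Granville and Stark \cite{GS}, derives a more precise version from $L$-functions. We observe that it follows directly from the standard Chebyshev-type argument for bounding the mean of a non-negative multiplicative function, as in Theorem 01 of Hall and Tenenbaum \cite{HT}. Finally, an asymptotic formula for the norm of the kind given in (\ref{eq:norm}) was recorded by Templier \cite{Templier} as an application of Duke's Theorem.

\section{The Norm of a Singular Modulus}
\label{sec:norm}

Let $\Delta<0$ be an integer congruent to $0$ or $1$ modulo $4$ and set $R=\sqrt{|\Delta|}$. The symbol $o(\cdot)$ refers to $R\to\infty$, implied constants never depend on $\Delta$, and $\log^+x=\log\max\{1,x\}$.

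By a form we mean a triple of integers $(a,b,c)$ with $a>0$, $\gcd(a,b,c)=1$, and $b^2-4ac=\Delta$. It is reduced if $-a<b\le a<c$ or $0\le b\le a=c$, and in this case
\begin{equation}
\label{eq:reduced}
b^2\le a^2\le ac\le R^2/3.
\end{equation}
We identify a reduced form with the point $\tau=(-b+iR)/(2a)$, which lies in
\[
\cF=\{z\in\IH;\ |\re z|\le 1/2,\ |z|\ge 1\}.
\]
Let $T$ be the finite set of these points. The numbers $j(\tau)$ with $\tau\in T$ are distinct algebraic integers and make up a full set of conjugates over $\IQ$. They are the singular moduli of discriminant $\Delta$, and every singular modulus occurs for some $\Delta$. These classical facts are contained in Theorems 2.8, 7.7, 11.1 and Proposition 13.2 of \cite{Cox}.

We will measure everything against
\[
S=\sum_{\tau\in T}\frac Ra=2\sum_{\tau\in T}\im\tau.
\]
There is a reduced form with $a=1$, so $S\ge R$. Our first lemma says that $S$ is also large compared to the class number $D=\#T$.

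\begin{lemma}
\label{lem:chebyshev}
We have $D\log R\ll S$ with an absolute implied constant.
\end{lemma}
\begin{proof}
For $a\ge1$ let $\rho(a)$ be the number of forms $(a,b,c)$, reduced or not, with $-a<b\le a$. Write $b=2x+\Delta$ and $g(x)=x^2+\Delta x+(\Delta^2-\Delta)/4$, so that $ac=g(x)$ and $b=g'(x)$. Then $\rho(a)$ counts the classes $x$ modulo $a$ such that
\[
p^k\mid g(x)\quad\text{and}\quad p\nmid\gcd\bigl(g'(x),\,g(x)/p^k\bigr)
\]
for each prime power $p^k\,\|\,a$. This condition depends only on $x$ modulo $p^k$, because $g(x+p^kt)\equiv g(x)+p^ktg'(x)$ modulo $p^{k+1}$. So $\rho$ is multiplicative by the Chinese Remainder Theorem.

If $x$ and $x_0$ are roots of $g$ modulo $p^k$, then $p^k$ divides $(x-x_0)(x+x_0+\Delta)$, and so $p^{\lceil k/2\rceil}$ divides one of the two factors. Hence $\rho(p^k)\le 2p^{\lfloor k/2\rfloor}$. With $q$ running over prime powers, Chebyshev's bound in (\ref{eq:tools}) gives
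\[
\sum_{q\le y}\rho(q)\log q\le 2\sum_{p\le y}\log p+2\sqrt y\sum_{p^k\le y,\ k\ge2}\log p^k\ll y
\]
for $y\ge2$. Indeed, in the last sum the squares contribute $O(\sqrt y)$ and the higher powers $O(y^{1/3}\log^2y)$.

Now we insert $\log a=\sum_{q\|a}\log q$ and write $a=mq$. As $a<R$ and $q\ge2$, we get
\[
\sum_{\tau\in T}\log a\le\sum_{a<R}\rho(a)\log a
\le\sum_{m<R/2}\rho(m)\sum_{q\le R/m}\rho(q)\log q
\ll\sum_{m<R/2}\rho(m)\frac Rm\le S.
\]
The final step holds because a form $(m,b,c)$ with $-m<b\le m<R/2$ has $c\ge R^2/(4m)>m$ and is therefore reduced. Adding $\sum_{\tau\in T}\log(R/a)\le S$ completes the proof.
\end{proof}

In particular $D=o(S)$. On $\cF$ we have $j(z)=e^{-2\pi iz}+O(1)$, and therefore $\log^+|j(z)|=2\pi\im z+O(1)$. So the large conjugates contribute
\begin{equation}
\label{eq:large}
\sum_{\tau\in T}\log^+|j(\tau)|=\pi S+O(D)=(\pi+o(1))S.
\end{equation}

We turn to the small conjugates. Let us call $\eta\in\cF$ \emph{moderate} if there is a constant $\kappa>0$ such that, for all sufficiently large $R$,
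\[
|\tau-\eta|\ge\exp(-\kappa\log^4R)\quad\text{for all }\tau\in T.
\]

\begin{lemma}
\label{lem:near}
If $\eta\in\cF$ is moderate, then $\sum_{\tau\in T}\log^+|\tau-\eta|^{-1}=o(S)$.
\end{lemma}
\begin{proof}
Fix $\epsilon\in(0,1)$. By Lemma \ref{lem:chebyshev}, the $\tau$ with $|\tau-\eta|\ge R^{-\epsilon}$ contribute at most $\epsilon D\log R\ll\epsilon S$, with an absolute implied constant.

We count the remaining $\tau$. Note that $b=-R\,\re\tau/\im\tau$, and that $\re z/\im z$ is a Lipschitz function on the half-strip $|\re z|\le1/2$, $\im z\ge\sqrt3/2$, which contains $\cF$. So $|\tau-\eta|<R^{-\epsilon}$ leaves $O(R^{1-\epsilon})$ possibilities for $b$. Once $b$ is fixed, the form is determined by the divisor $a$ of $ac=(b^2-\Delta)/4$. By (\ref{eq:tools}) and (\ref{eq:reduced}) there are $O_\epsilon(R^{\epsilon/2})$ such divisors. As $\eta$ is moderate, the remaining $\tau$ contribute $O_{\epsilon,\eta}(R^{1-\epsilon/2}\log^4R)$. This is $o(S)$ because $S\ge R$. The lemma follows since $\epsilon$ was arbitrary.
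\end{proof}

\begin{lemma}
\label{lem:quadratic}
Every imaginary quadratic $\eta\in\cF$ is moderate.
\end{lemma}
\begin{proof}
The point $\eta$ lies in $T$ for at most one $\Delta$, which we exclude. For $\tau\in T$ the number $a\eta^2+b\eta+c=a(\eta-\tau)(\eta-\overline\tau)$ is then a non-zero element of the fixed lattice $\IZ+\IZ\eta+\IZ\eta^2\subset\IQ(\eta)$. So its absolute value is $\gg_\eta1$. But $a|\eta-\overline\tau|\le a|\eta|+\sqrt{ac}\ll_\eta R$ by (\ref{eq:reduced}), and hence $|\tau-\eta|\gg_\eta1/R$.
\end{proof}

It remains to pass from $\tau$ to $j(\tau)$. For $\alpha\in\IC$ the function $j-\alpha$ has at most two zeros in $\cF$, each of order at most $3$, and it tends to infinity as $\im z\to\infty$. So the quotient of $\prod_\eta\min\{1,|z-\eta|\}^3$, taken over these zeros, by $|j(z)-\alpha|$ is bounded on $\cF$. In other words,
\begin{equation}
\label{eq:local}
\log^+|j(z)-\alpha|^{-1}\le 3\sum_{\eta\in\cF,\ j(\eta)=\alpha}\log^+|z-\eta|^{-1}+O_\alpha(1)
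\end{equation}
for all $z\in\cF$ with $j(z)\ne\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:units}]
The zeros of $j$ in $\cF$ are $(\pm1+\sqrt{-3})/2$, and they are moderate by Lemma \ref{lem:quadratic}. So (\ref{eq:local}), Lemma \ref{lem:near}, and $D=o(S)$ give $\sum_{\tau\in T}\log^+|j(\tau)|^{-1}=o(S)$. We subtract this from (\ref{eq:large}). If $J$ is a singular modulus of discriminant $\Delta$, the result is
\begin{equation}
\label{eq:norm}
\log|N_{\IQ(J)/\IQ}(J)|=\sum_{\tau\in T}\log|j(\tau)|=(\pi+o(1))S.
\end{equation}
This is positive for large $R$, whereas a unit has norm $\pm1$. So units can occur for only finitely many $\Delta$, and each $\Delta$ accounts for finitely many singular moduli.
\end{proof}

\section{Proof of Theorem \ref{thm:siegel}}
\label{sec:siegel}

We use the following special case of Masser's transcendence measure, Theorem I of \cite{Masser}. It is also a weak consequence of Theorem 1.6 of \cite{DHK}.

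\begin{theorem*}[Masser]
Suppose that $\eta\in\IH$ is not imaginary quadratic and that $j(\eta)$ is algebraic. There is $\delta>0$, depending only on $\eta$, such that $|\tau-\eta|\ge\delta\exp(-\log^4H)$ whenever $\tau$ is a quadratic irrational whose minimal polynomial over $\IZ$ has coefficients of absolute value at most $H$.
\end{theorem*}

\begin{lemma}
\label{lem:alpha}
For each fixed $\alpha\in\IQbar$ we have $\sum_{\tau\in T}\log^+|j(\tau)-\alpha|^{-1}=o(S)$.
\end{lemma}
\begin{proof}
Every $\eta\in\cF$ with $j(\eta)=\alpha$ is moderate. If $\eta$ is quadratic, this is Lemma \ref{lem:quadratic}. Otherwise it follows from Masser's Theorem, where (\ref{eq:reduced}) allows us to take $H=R^2$. Now apply (\ref{eq:local}), Lemma \ref{lem:near}, and $D=o(S)$.
\end{proof}

Let $C$ and $M$ be as in Theorem \ref{thm:siegel} and write $X=X_\Gamma$. Choose a point $P_0\in C$ that is not a cusp and put $\alpha=\phi(P_0)\in\IQbar$. Let $(\phi)_\infty$ be the divisor of poles of $\phi$. For a sufficiently large integer $n$, the Riemann--Roch Theorem yields a non-zero $\psi\in\IQbar(X)$ with
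\[
\operatorname{div}\psi\ge(\phi)_\infty-nP_0.
\]
Thus $\psi$ and $\phi\psi$ are regular away from $P_0$, while $\phi$ and $(\phi-\alpha)^n\psi$ are regular at $P_0$. By hypothesis we may scale $\psi$ so that $\psi(M)$ consists of algebraic integers. We may also remove the finitely many zeros of $\psi$ from $M$.

Fix a number field $F$ over which $X,P_0,\phi$, and $\psi$ are defined. By the regularity just noted, the function
\[
|\psi|\,\max\{1,|\phi|\}\,\min\{1,|\phi-\alpha|\}^n
\]
is bounded near every point of the compact surface $X(\IC)$, and so it is bounded. The same is true for the conjugates of $(X,P_0,\phi,\psi)$ under the finitely many embeddings $F\to\IC$. Let $e^B$ be a common bound.

Suppose that $P\in M$ and that $J=\phi(P)$ has discriminant $\Delta$. We may assume that $R$ is so large that $J$ is not conjugate to $\alpha$. For each embedding $\sigma$ of $K=F(P)$ into $\IC$, our bound gives
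\[
\log|\sigma(\psi(P))|\le B-\log^+|\sigma(J)|+n\sum_\beta\log^+|\sigma(J)-\beta|^{-1},
\]
where $\beta$ runs over the conjugates of $\alpha$ over $\IQ$. We sum over $\sigma$. The left-hand sides have a non-negative sum, since $\psi(P)$ is a non-zero algebraic integer. On the right, each $j(\tau)$ with $\tau\in T$ occurs equally often as $\sigma(J)$. Therefore
\[
0\le BD-\sum_{\tau\in T}\log^+|j(\tau)|+n\sum_\beta\sum_{\tau\in T}\log^+|j(\tau)-\beta|^{-1}=-(\pi+o(1))S
\]
by Lemma \ref{lem:chebyshev}, (\ref{eq:large}), and Lemma \ref{lem:alpha}. This is impossible for large $R$. So $\phi(M)$ is finite, and since $\phi$ has finite fibers, so is $M$.
\qed

\end{document}
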